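\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the random analogue of the Erd\H{o}s--Gallai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Dudek and Li found the order of magnitude of the largest number of edges in a subgraph of $G(N,p)$ with no path of length $n$. We give a short proof of their result, in its full range and with the same or better constants. The upper bound comes from a weighted count of path-free graphs. The lower bound comes from a construction of Beke, Li and Sahasrabudhe, which in $G(N,p)$ is governed by a single binomial variable. The same two tools give the asymptotic value in a wide range of the parameters.
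\end{abstract}

\section{Introduction}

Let $P_{n+1}$ be the path with $n+1$ vertices. The classical bound on the size of a graph avoiding this path is due to Erd\H{o}s and Gallai.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
A $P_{n+1}$-free graph on $N$ vertices has at most $\frac12(n-1)N$ edges.
\end{thm}

One can ask the same question inside a host graph $G$. Let $\ex(G,F)$ denote the largest size of a subgraph of $G$ that contains no copy of $F$. When $G$ is the binomial random graph $G(N,p)$ and $F$ is fixed, this problem goes back to Frankl and R\"odl~\cite{FR} and to Babai, Simonovits and Spencer~\cite{BSS}, and the analogue of the Erd\H{o}s--Stone theorem was obtained by Conlon and Gowers~\cite{CG} and by Schacht~\cite{Sch}. Long cycles were treated by Dellamonica, Kohayakawa, Marciniszyn and Steger~\cite{DKMS} and by Krivelevich, Kronenberg and Mond~\cite{KKM}. For paths, the question is closely tied to the multicolor size-Ramsey number. Its order of magnitude is now known, by the upper bound of Krivelevich~\cite{Kri} (see also Dudek and Pra{\l}at~\cite{DP}) and the lower bound of Beke, Li and Sahasrabudhe~\cite{BLS}.

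Throughout, $n\ge3$ and $p\in(0,1]$ may depend on $N$, and we abbreviate
\[
X=\ex(G(N,p),P_{n+1}).
\]
An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $N\to\infty$. Balogh, Dudek and Li~\cite{BDL} determined $X$ up to a constant factor whenever $N\ge3n$, $p\ge1/N$ and $n\to\infty$. We give a short proof of their two main theorems, in the following form.

\begin{thm}\label{thm:small}
Suppose that $3n\le N\le ne^{2n}$, and put $L=\log(N/n)$ and $\omega=L/(np)$.
\begin{enumerate}[i)]
\item If $p\ge L/(6n)$, then a.a.s.\ $\frac14pnN\le X\le 11pnN$.
\item If $1/N\le p\le L/(6n)$, then a.a.s.
\[
\frac1{75}\frac{\omega}{\log\omega}pnN\le X\le 3\frac{\omega}{\log\omega}pnN.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:large}
Suppose that $N\ge ne^{2n}$, and put $L=\log N$ and $\omega=L/(np)$.
\begin{enumerate}[i)]
\item If $p\ge N^{-2/(5n)}$, then a.a.s.\ $\frac1{16}nN\le X\le\frac12nN$.
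\item If $1/N\le p\le N^{-2/(5n)}$, then a.a.s.
\[
\frac1{75}\frac{\omega}{\log\omega}pnN\le X\le 3\frac{\omega}{\log\omega}pnN.
\]
\end{enumerate}
\end{thm}

In~\cite{BDL} the constants $11$ and $3$ are $18$ and $8$, respectively. The other constants and all the ranges are the same.

\begin{rem}
For the upper bounds, the proof in~\cite{BDL} splits a path-free graph into blocks by a lemma from~\cite{DP}, and controls the blocks by two union bounds. We instead sum over all path-free graphs at once (Lemma~\ref{lem:upper}). For the lower bounds, the main tool of~\cite{BDL} is an inductive lemma that finds one unusually dense $n$-set. It is applied repeatedly, and a second moment count of isolated edges covers the sparsest cases. We replace all of this by one step (Lemma~\ref{lem:lower}), which works down to $p=1/N$. Two easy parts are kept from~\cite{BDL}: the lower bound in Theorem~\ref{thm:small}~(i), and the upper bound in Theorem~\ref{thm:large}~(i), which is just Theorem~\ref{thm:EG}.
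\end{rem}

Our two lemmas lose very little, and they also give the following refinement. It is not needed for Theorems~\ref{thm:small} and~\ref{thm:large}.

\begin{thm}\label{thm:sharp}
Suppose that $N\ge3n$, and put $L=\log(N/n)$ and $\omega=L/(np)$. If $n$, $\omega$ and $L/\log\omega$ all tend to infinity, then a.a.s.
\[
X=(1+o(1))\min\left\{\frac{L}{\log\omega},\ \frac n2\right\}N.
\]
\end{thm}

Logarithms are natural. Apart from Theorem~\ref{thm:EG}, the only outside result we use is Chebyshev's inequality.

\section{Tools}

The first lemma rests on depth first search, a standard way to find long paths since the work of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}. We need only the well-known fact that every edge joins a vertex to one of its ancestors in the search forest. This is the usual reason why graphs without long paths have small tree-depth~\cite{NO}, and it was applied to random subgraphs by Krivelevich, Lee and Sudakov~\cite{KLS} and by Riordan~\cite{Rio}. Here we use it for counting.

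\begin{lemma}\label{lem:upper}
For all $\lambda>np$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\PP(X\ge t)\le\left(\frac{np}{\lambda}\right)^{t}\left(1+\frac{\lambda N}{n}\right)^{N}e^{\lambda N}.
\end{equation}
In particular, if also $\lambda\ge\log(N/n)\ge1$, then a.a.s.\ $X\le 3\lambda N/\log(\lambda/(np))$.
\end{lemma}

\begin{proof}
Let $H$ be a $P_{n+1}$-free graph on $[N]$, and let $F\subseteq H$ be the rooted spanning forest produced by a depth first search of $H$. If $uv$ is an edge of $H$ and the search reaches $u$ first, then it reaches $v$ before backtracking from $u$, so $u$ is an ancestor of $v$. A vertex and its ancestors form a path in $H$, so each vertex has fewer than $n$ ancestors. Hence $H$ is obtained from $F$ by adding a subset of a set of at most $nN$ pairs, and this set depends only on $F$.

A rooted forest is determined by choosing, for each vertex, either no parent or one of fewer than $N$ parents. So for $y>0$ the sum of $y^{e(F)}$ over all rooted forests on $[N]$ is at most $(1+Ny)^N$. Summing over all $P_{n+1}$-free graphs $H$ on $[N]$, we get
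\[
\sum_H y^{e(H)}\le(1+Ny)^N(1+y)^{nN}.
\]
Take $y=\lambda/n>p$. Then~\eqref{eq:tail} follows from $(1+y)^n\le e^\lambda$ and the union bound
\[
\PP(X\ge t)\le\sum_{H:\,e(H)\ge t}p^{e(H)}\le\left(\frac py\right)^{t}\sum_H y^{e(H)}.
\]

Finally, let $\lambda\ge\log(N/n)\ge1$ and $t=3\lambda N/\log(\lambda/(np))$. Then $(np/\lambda)^t=e^{-3\lambda N}$ and $1+\lambda N/n\le(1+\lambda)e^\lambda$, so $\PP(X\ge t)\le\big((1+\lambda)e^{-\lambda}\big)^N\le(2/e)^N$.
\end{proof}

The second lemma uses the construction of Beke, Li and Sahasrabudhe~\cite[Section~2.2]{BLS}: set aside disjoint sets of size less than $n/2$, and let every other vertex keep its edges to just one of them. They work in an arbitrary graph, so they choose the sets at random and analyze a balls-and-bins problem. In $G(N,p)$ the sets can be fixed in advance, and all the relevant degrees are independent. From now on let
\[
a=\lfloor(n-1)/2\rfloor,\qquad\text{so that}\qquad n/4\le a<n/2.
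\]

\begin{lemma}\label{lem:lower}
Let $k$ and $m$ be positive integers with $ma\le N/2$, and let $q=\PP(\Bin(a,p)\ge k)$. Then a.a.s.
\[
X\ge\big(1-(1-q)^m-o(1)\big)\,k\,(N-ma).
\]
\end{lemma}

\begin{proof}
Fix disjoint $a$-sets $A_1,\dots,A_m\subseteq[N]$. Call a vertex outside these sets \textit{good} if it has at least $k$ neighbors in some $A_i$. For each good vertex, choose one such $i$ and keep $k$ edges from the vertex to $A_i$. A path formed by kept edges alternates between good vertices and vertices of a single $A_i$, so it has at most $2a+1\le n$ vertices. Thus $X$ is at least $k$ times the number of good vertices. That number has distribution $\Bin(N-ma,\,1-(1-q)^m)$, and by Chebyshev's inequality it is a.a.s.\ within $N^{2/3}$ of its mean.
\end{proof}

To estimate $q$, note that for $1\le k\le a$ and $p\le1/2$ we have $\binom ak\ge(a/k)^k$ and $1-p\ge e^{-2p}$. Therefore
\begin{equation}\label{eq:q}
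q\ge\binom ak p^k(1-p)^a\ge\left(\frac{np}{4k}\right)^{k}e^{-np}.
\end{equation}

\section{Proofs of the main results}

In this section Lemma~\ref{lem:lower} is always applied with $m=\lfloor N/(2a)\rfloor$. Since $a\le N/6$, this choice satisfies
\begin{equation}\label{eq:m}
\frac N3\le ma\le\frac N2\qquad\text{and}\qquad m\ge\frac{2N}{3n}.
\end{equation}
We write $D=L/\log\omega=\frac{\omega}{\log\omega}pn$, so that part~(ii) of each theorem reads $DN/75\le X\le3DN$.

\subsection{Proof of Theorem~\ref{thm:small}}

\textit{Part (i).} Lemma~\ref{lem:upper} with $\lambda=6np\ge L$ shows that a.a.s.\ $X\le18pnN/\log6\le11pnN$.

For the lower bound, fix $\lfloor N/n\rfloor\ge3N/(4n)$ disjoint $n$-sets and keep the edges inside them. This graph is $P_{n+1}$-free, and its size is a binomial variable with mean at least $\frac38p(n-1)N$. Here $n\to\infty$, because $N\le ne^{2n}$, and the mean tends to infinity, because $np\ge1/6$. By Chebyshev's inequality, a.a.s.\ the size is at least $\frac14pnN$. \qed

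\medskip\noindent
\textit{Part (ii).} We have $L\le2n$ and $\omega\ge6$, so $p\le1/3$ and $D\le2n$. The argument uses only $N\ge3n$ and the following weaker facts:
\begin{equation}\label{eq:facts}
\frac1N\le p\le\frac12,\qquad \omega\ge4,\qquad D\le\frac{5n}2,\qquad e^{L/2}\le\frac Nn\le e^L.
\end{equation}

The upper bound is Lemma~\ref{lem:upper} with $\lambda=L$.

For the lower bound, take $k=\lceil D/10\rceil$. As $D/10\le n/4\le a$, we have $1\le k\le a$. We claim that $(1-q)^m\le e^{-1/3}$. If $k=1$, then~\eqref{eq:m} and $p\ge1/N$ give
\[
(1-q)^m=(1-p)^{ma}\le e^{-1/3}.
\]
If $k\ge2$, then $k\le D/5\le L/4$, and so $np/(4k)\ge1/\omega$. Since $np=L/\omega\le L/4$, inequality~\eqref{eq:q} gives
\[
q\ge\omega^{-D/5}e^{-L/4}=e^{-L/5-L/4}\ge e^{-L/2}\ge n/N.
\]
Hence $mq\ge2/3$ by~\eqref{eq:m}, and the claim holds again. Now $1-e^{-1/3}>0.28$, so Lemma~\ref{lem:lower} yields a.a.s.
\[
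X\ge0.28\cdot\frac D{10}\cdot\frac N2>\frac{DN}{75}.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:large}}

Here $L\ge2n$ and $N\ge n^2$, so $N/n\ge\sqrt N=e^{L/2}$.

\medskip\noindent
\textit{Part (i).} The upper bound is Theorem~\ref{thm:EG}. For the lower bound take $k=a$. Then $q=p^a\ge N^{-1/5}$ and $m\ge\frac23\sqrt N$, so $mq\to\infty$. By Lemma~\ref{lem:lower}, a.a.s.\ $X\ge(1-o(1))aN/2\ge nN/16$. \qed

\medskip\noindent
\textit{Part (ii).} It is enough to check~\eqref{eq:facts}. We have $p\le e^{-2L/(5n)}\le e^{-4/5}<1/2$, and hence $\omega\ge2/p\ge4$. Moreover $\log\omega\ge\log(1/p)\ge2L/(5n)$, that is, $D\le5n/2$. The bounds on $N/n$ follow from $\sqrt N\le N/n\le N$. \qed

\section{The asymptotic value}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $D=L/\log\omega$ as before, so that $L\to\infty$ and $D=o(L)$. Fix $0<\eps<1/2$ and let $N$ be large.

Apply~\eqref{eq:tail} with $\lambda=D$ and $t=(1+\eps)DN$. We have $\lambda/(np)=\omega/\log\omega=\omega^{1-o(1)}$ and $1+\lambda N/n\le e^{L+D}$. Therefore
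\[
\PP(X\ge t)\le\exp\big(-(1+\eps-o(1))LN+(L+2D)N\big)=o(1).
\]
Together with Theorem~\ref{thm:EG}, this gives the upper bound.

For the lower bound, take $m=\lfloor\eps N/n\rfloor$ and $k=\lfloor(1-\eps)\min\{D,n/2\}\rfloor$. Then $1\le k\le a$ and $np/(4k)\ge(\log\omega)/(4\omega)\ge1/\omega$. It follows that
\[
q\ge\omega^{-k}e^{-np}\ge e^{-(1-\eps)L-L/\omega},
\]
where the first inequality comes from~\eqref{eq:q} if $p\le1/2$, and from $q\ge p^a\ge2^{-n/2}\ge e^{-np}$ if $p>1/2$. Since $m\ge\eps e^L/2$, we get $mq\to\infty$. By Lemma~\ref{lem:lower}, a.a.s.\ $X\ge(1-o(1))(1-\eps)^2\min\{D,n/2\}N$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

It is remarked in~\cite{BDL} that Theorem~\ref{thm:large} remains true for every fixed $n\ge2$. The proof above covers all fixed $n\ge3$, and its upper bounds also apply to $n=2$. For $n=2$, both lower bounds follow from a matching of size at least $N/8$, which a.a.s.\ exists when $p\ge1/N$. To find it, split $[N]$ into two halves and greedily match the vertices of the smaller half one at a time. While fewer than $N/8$ edges have been chosen, each of the $\lfloor N/2\rfloor$ attempts succeeds with conditional probability at least $1-e^{-3/8}>0.3$.

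Theorem~\ref{thm:sharp} does not apply when $\omega$ is bounded, which is the range relevant to size-Ramsey numbers. We leave this case open.

\begin{prob}
Fix $\omega>0$, let $N/n\to\infty$ with $\log(N/n)=o(n)$, and let $p=\log(N/n)/(\omega n)$. Does $X/(pnN)$ converge in probability, and if so, to what function of $\omega$?
\end{prob}

\end{document}
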